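# QUARTER-FRACTION FACTORIAL DESIGNS WITH MAXIMUM GENERALIZED RESOLUTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quaternary codes yield quarter-fraction designs whose generalized resolution often exceeds that of any regular design. Phoa and Xu [*Ann. Statist.* **37** (2009) 2561–2581] asked whether these designs have maximum resolution among all two-level designs. We show that they do if and only if the number of factors $m$ is at most nine. Better designs are obtained by replacing defining words with nonlinear generators. For every $m\equiv1\pmod 3$, and for every $m\le17$ except 15, the maximum resolution is determined exactly. For all $m$, the least possible value of the largest aliasing index among the shortest words is determined up to a polynomial factor. It equals $2^{-m/3+O(\log m)}$, whereas quaternary codes give order $2^{-m/6}$ at best. The optimal designs constructed here also have generalized minimum aberration.

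*AMS subject classification.* 62K15, 05B15.

*Key words and phrases.* Aliasing index, Boolean function, generalized minimum aberration, generalized resolution, nonregular design, orthogonal array.

## 1. Introduction

In a regular two-level design, two factorial effects that are not orthogonal cannot be separated at all. A nonregular design can spread the same total amount of aliasing over many words, so that each is only weakly aliased. The generalized resolution of Deng and Tang [5] measures how well this is done for the shortest words. The generalized minimum aberration criterion [17] measures the total amounts.

Designs with provably maximum resolution are scarce. Shi and Tang [16] and Chen, Shi and Tang [3] obtained such designs of low strength from Hadamard matrices. At high strength, the main source of good designs has been the quaternary-code construction of Xu and Wong [20]. Phoa and Xu [14] found the best quarter-fractions of this type, and their analysis was extended to smaller fractions in [21] and [13]. These papers maximize the resolution within classes of quaternary-code designs. Phoa and Xu observed that their designs with 6, 7 and 8 factors have maximum resolution among all designs, and they left the general case open.

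The same objects occur in combinatorics as orthogonal arrays and correlation-immune functions. The largest strength of a quarter-fraction follows from the bound of Friedman [8] and Bierbrauer [2], and the case of equality was studied in [7], [15] and [9]. Kirienko classified the quarter-fractions of largest strength with 9 factors (see [12]), and Krotov and Vorob'ev [12] classified those with 12 factors by computer. Krotov [10] noted that one of the sixteen arrays with 12 factors has "strength $7+$", which corresponds to resolution 8.75. Our values for $9\le m\le12$ are therefore implicit in these classifications, although our proofs do not use them.

In this paper we study the maximum resolution over all quarter-fractions with $m$ factors. Section 2 gives an upper bound, a construction from three nonlinear generators, and several families of generators. Section 3 shows that the bound is attained whenever $m\equiv1\pmod3$. For the other two residues, it gives designs whose aliasing index is within a polynomial factor of the bound, and it determines the exact maximum for several small $m$. Together these results answer the question of Phoa and Xu for every $m$. The exact maximum remains open for $m=15$ and for $m\ge18$ with $m\not\equiv1\pmod 3$. The proofs are collected in Section 4.

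We now fix the notation. A *quarter-fraction* $D$ with $m\ge4$ factors is a list of $N=2^{m-2}$ runs in $\{-1,1\}^m$, with repeated runs allowed. Throughout,
$$d=\lceil m/3\rceil,\qquad r=\lfloor 2m/3\rfloor=m-d.$$
For a set $s$ of factors, put $\chi_s(x)=\prod_{i\in s}x_i$ and $c_s=N^{-1}\sum_{x\in D}\chi_s(x)$. A nonempty set $s$ with $c_s\ne0$ is a *word* of length $|s|$ with *aliasing index* $|c_s|$. It is *complete* if $|c_s|=1$. If the shortest words have length $\ell$, the (generalized) *resolution* is
$$R(D)=\ell+1-\max_{|s|=\ell}|c_s|.$$
The *wordlength pattern* consists of the numbers $A_k(D)=\sum_{|s|=k}c_s^2$. A design has *minimum aberration* if $(A_1,A_2,\ldots)$ is lexicographically smallest among all designs of its size. We write $R^*(m)$ for the maximum resolution of a quarter-fraction with $m$ factors.

Two known results are used. First, a regular minimum aberration quarter-fraction has the wordlength pattern
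$$A_r=3r-2m+3,\qquad A_{r+1}=2m-3r,\qquad A_k=0\ \text{ otherwise},\tag{1}$$
and this pattern has minimum aberration among all designs, regular or not ([4] and [19, Theorem 2]; see also [14, Section 3.3]). Second, by Theorems 5 and 8 of [14], the largest resolution of the quaternary-code quarter-fractions considered there is, for $m\ge5$,
$$R_Q(m)=\begin{cases}r,& m=3d,\\ r+1-2^{-\lfloor(d-1)/2\rfloor},&\text{otherwise.}\end{cases}\tag{2}$$

## 2. Properties of quarter-fraction designs via nonlinear generators

### 2.1. An upper bound

The first result combines the Friedman–Bierbrauer bound with the usual divisibility argument for $J$-characteristics.

**Theorem 1.** *Every quarter-fraction $D$ satisfies $R(D)\le r+1-2^{2-d}$.*

The index $2^{2-d}$ in this bound is roughly the square of the index in (2). The main task is to construct designs that close this gap.

### 2.2. Designs defined by three generators

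A real function $h$ of the factors in a set $B$ has a unique expansion $h=\sum_{s\subseteq B}\hat h(s)\chi_s$. Its *spectrum* is $\{s:\hat h(s)\ne0\}$, and its *amplitude* is $\alpha(h)=\max_s|\hat h(s)|$.

We call $h$ a *generator of degree $k$ on $B$* if it takes only the values $\pm1$ and every set in its spectrum has exactly $k$ elements. Generators correspond to perfect 2-colorings of the hypercube with a symmetric quotient matrix; see [11]. An ordinary defining word $\chi_s$ is a generator of amplitude 1. The simplest nonlinear generator is
$$q(x_1,x_2,x_3,x_4)=\tfrac12(x_1x_3+x_2x_3+x_1x_4-x_2x_4),$$
which has degree 2 and amplitude $1/2$.

If $h$ is a generator of degree $k$ on $B$, then $h'=h\chi_B$ is a generator of degree $|B|-k$ with the same amplitude. Also, $h$ remains a generator of degree $k$ on any larger set of factors.

Divide the $m$ factors into blocks $B_1,B_2,B_3$ of sizes $m_1,m_2,m_3\ge0$, and let $h_i$ be a generator of degree $k_i$ on $B_i$. In degree 0 we take $h_i=1$. Define
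$$w_1=\chi_{B_1}h_2h_3',\qquad w_2=\chi_{B_2}h_3h_1',\qquad w_3=\chi_{B_3}h_1h_2',$$
and let $D$ consist of the points at which $w_1=w_2=w_3=1$. The *profile* of a set $s$ is $(|s\cap B_1|,|s\cap B_2|,|s\cap B_3|)$. Put
$$\pi_1=(m_1,\,k_2,\,m_3-k_3),\quad \pi_2=(m_1-k_1,\,m_2,\,k_3),\quad \pi_3=(k_1,\,m_2-k_2,\,m_3),$$
and let $L_i$ be the sum of the entries of $\pi_i$.

**Theorem 2.** *Suppose that $\pi_1,\pi_2,\pi_3$ are nonzero and distinct. Then $D$ is a quarter-fraction, and each of its words has one of these three profiles. The words of profile $\pi_i$ have length $L_i$ and contribute exactly 1 to $A_{L_i}(D)$. Their largest aliasing index is $\prod_{j\ne i}\alpha(h_j)$.*

**Example 1.** Take three blocks of four factors, with $h_i=q$ on each. The profiles are $(4,2,2)$, $(2,4,2)$ and $(2,2,4)$. The design has 1024 runs and 48 words, all of length 8 and aliasing index $1/4$. Its resolution is 8.75, while $R_Q(12)=8$.

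### 2.3. Generators with small amplitude

The coefficients of a generator of degree $k\ge1$ are known to be multiples of $2^{1-k}$. We therefore call it *flat* if $\alpha(h)\le2^{1-k}$. To use Theorem 2, we need generators that are flat, or nearly flat, on few factors.

**Theorem 3.** *For every $k\ge1$, the following generators of degree $k$ exist:*

(a) *one on $2k+1$ factors with amplitude at most $2^{-\lfloor4k/5\rfloor}$, which is flat when $k\le5$;*

(b) *a flat one on $3k-2$ factors;*

(c) *one on $2k$ factors with amplitude at most $3k^{7/4}2^{-k}$.*

Parts (a) and (b) are proved by explicit constructions, and part (c) by an averaging argument. The merging operation used in (b) and (c), and the idea of applying it to functions with disjoint spectra, come from Tarannikov's work on resilient functions of maximum nonlinearity [18]; see also [6]. In that problem the spectrum may contain sets of different sizes. Here all sets must have the same size, because both $h$ and $h'$ produce words of the design.

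## 3. Optimal quarter-fraction designs

We treat the three residues of $m$ modulo 3 in turn. In each case $d\ge2$.

### 3.1. Designs with $3d-2$ factors

Two flat generators from Theorem 3(b) give a complete solution.

**Theorem 4.** *If $m=3d-2$, then*
$$R^*(m)=2d-1-2^{2-d}.$$
*This resolution is attained by a minimum aberration design.*

For $m=10,16,22,\ldots$, the quaternary-code designs that are best for resolution and for aberration are different [14]. Theorem 4 shows that, among all designs, a single design is optimal for both criteria.

**Example 2.** Start from the full factorial in $x_1,\ldots,x_4,x_6,\ldots,x_9$ and add the columns
$$x_5=x_1x_2x_3x_4\,q(x_6,x_7,x_8,x_9),\qquad x_{10}=x_6x_7x_8x_9\,q(x_1,x_2,x_3,x_4).$$
This $256\times10$ design has 16 words of length 6 with aliasing index $1/4$ and 8 words of length 7 with aliasing index $1/2$. Its resolution is 6.75. The quaternary-code designs of [14] reach 6.5, or 6 if minimum aberration is also required.

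### 3.2. Designs with $3d-1$ or $3d$ factors

For $m=3d-1$ we use a single nonlinear generator. The reduction is closely related to Krotov's description of arrays that have a complete word [9].

**Theorem 5.** *If $m=3d-1$, there is a minimum aberration design of resolution $2d-\rho$, where*
$$2^{2-d}\le\rho\le\min\bigl\{2^{-\lfloor4(d-1)/5\rfloor},\ 6d^{7/4}2^{-d}\bigr\}.$$
*In particular, $R^*(m)=2d-2^{2-d}$ for $m=5,8,11,14,17$.*

For $m=3d$ all three generators are used, as in Example 1.

**Theorem 6.** *Let $m=3d$ and $k=\lfloor(d-1)/2\rfloor$.*

(a) *There is a minimum aberration design of resolution $2d+1-\rho$, where*
$$2^{2-d}\le\rho\le\min\bigl\{4^{-\lfloor4k/5\rfloor},\ 2d^{7/2}2^{-d}\bigr\}.$$

(b) *$R^*(6)=4$, $R^*(9)=6$ and $R^*(12)=8.75$, and each value is attained by a minimum aberration design.*

The bound of Theorem 1 equals 6.5 for $m=9$, so it is not always attained. Theorems 1 and 4–6 give the following estimate for all $m$.

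**Corollary 1.** *For every $m\ge4$,*
$$4\cdot2^{-d}\le r+1-R^*(m)\le2d^{7/2}\,2^{-d}.$$
*Hence $R^*(m)=\lfloor2m/3\rfloor+1-2^{-m/3+O(\log m)}$.*

Every design in [14] has a complete word, and so do the designs constructed for Theorem 5. For such designs a polynomial factor cannot be avoided.

**Theorem 7.** *If $m=3d-1$ and the quarter-fraction $D$ has a complete word, then*
$$R(D)\le2d-(4\pi d)^{1/4}\,2^{-d}.$$
*In particular, $D$ does not attain the bound of Theorem 1 when $d\ge21$.*

### 3.3. Table of designs

Table 1 compares the designs of Theorems 4–6 with the best regular and quaternary-code (QC) designs. The wordlength pattern (WLP) is that of the new design. The last column comes from Theorem 1, except for $m=9$, where it comes from Theorem 6(b).

**Table 1.** *Resolution of quarter-fraction designs*

| $m$ | Runs | WLP | Regular | QC | New | Upper bound |
|---|---|---|---|---|---|---|
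| 6 | 16 | $A_4=3$ | 4 | 4 | 4 | 4 |
| 7 | 32 | $A_4=1,\ A_5=2$ | 4 | 4.5 | 4.5 | 4.5 |
| 8 | 64 | $A_5=2,\ A_6=1$ | 5 | 5.5 | 5.5 | 5.5 |
| 9 | 128 | $A_6=3$ | 6 | 6 | 6 | 6 |
| 10 | 256 | $A_6=1,\ A_7=2$ | 6 | 6.5 | 6.75 | 6.75 |
| 11 | 512 | $A_7=2,\ A_8=1$ | 7 | 7.5 | 7.75 | 7.75 |
| 12 | 1024 | $A_8=3$ | 8 | 8 | 8.75 | 8.75 |
| 13 | 2048 | $A_8=1,\ A_9=2$ | 8 | 8.75 | 8.875 | 8.875 |
| 14 | 4096 | $A_9=2,\ A_{10}=1$ | 9 | 9.75 | 9.875 | 9.875 |
| 15 | 8192 | $A_{10}=3$ | 10 | 10 | 10.75 | 10.875 |
| 16 | 16384 | $A_{10}=1,\ A_{11}=2$ | 10 | 10.75 | 10.9375 | 10.9375 |
| 17 | 32768 | $A_{11}=2,\ A_{12}=1$ | 11 | 11.75 | 11.9375 | 11.9375 |

From ten factors on, every new design in the table improves on the quaternary-code design. The next theorem shows that this continues for all $m$.

**Theorem 8.** *Let $m\ge5$. The designs in Theorems 5 and 8 of [14] have maximum resolution among all designs if and only if $m\le9$. For every $m\ge10$, some minimum aberration design has strictly larger resolution.*

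Two questions remain. The first is the value of $R^*(15)$, which is either 10.75 or 10.875. The second is whether $2^d\{r+1-R^*(m)\}$ stays bounded when $m\not\equiv1\pmod3$. By Theorem 7, a positive answer for $m\equiv2\pmod3$ would require designs with no complete word.

## 4. Proofs

### 4.1. Some lemmas

Write $\mathrm E$ for the average over all level combinations, and $x^{(i)}$ for the point obtained from $x$ by changing the sign of $x_i$. Parts (a) and (c) of the first lemma are known [2, 7, 8, 15]. We include a short proof of all three parts.

**Lemma 1.** *Let $D$ be a quarter-fraction whose shortest words have length $\ell$.*

(a) *$\ell\le r$.*

(b) *If $\ell=r$, then $c_s$ is a multiple of $2^{2-d}$ whenever $|s|=r$.*

(c) *If $m=3d$ and $\ell=2d$, then all words have length $2d$ and $A_{2d}(D)=3$. Moreover, for every factor $i$, the sum of $c_s\chi_s$ over the words $s$ that omit $i$ takes only the values $\pm1$.*

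*Proof.* Let $f(x)$ be the number of runs equal to $x$. Then $4f=\sum_sc_s\chi_s$ and $c_\emptyset=1$. By Parseval's identity,
$$\sum_sc_s^2=16\,\mathrm Ef^2\ge16\,\mathrm Ef=4,$$
with equality only if $f\le1$. In particular, $D$ has a word.

(a) The claim is clear if $2\ell\le m$. If $2\ell>m$, then
$$0\le16\sum_{i=1}^m\mathrm E\bigl[f(x)f(x^{(i)})\bigr]=\sum_s(m-2|s|)c_s^2\le m-(2\ell-m)\sum_{s\ne\emptyset}c_s^2\le4m-6\ell.\tag{3}$$
Hence $\ell\le2m/3$.

(b) The number of runs with $x_i=1$ for all $i\in s$ is
$$2^{-r}N\sum_{t\subseteq s}c_t=2^{d-2}(1+c_s).$$
This number and $2^{d-2}$ are both integers.

(c) Equality now holds throughout (3). Thus all words have length $2d$, their squared indexes sum to 3, $f\le1$, and $f(x)f(x^{(i)})=0$ for all $x$ and $i$. The sum in the statement equals $2f(x)+2f(x^{(i)})-1$, which is $\pm1$. □

The next two lemmas are used for Theorem 3(a). Let $|B|=2n$. A *half generator of degree $n$* is a function $F$ of the factors in $B$ whose spectrum consists of $n$-sets, such that $F=\pm1$ where $\chi_B=1$ and $F=0$ elsewhere.

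**Lemma 2.** *If $F$ is a half generator of degree $n$, there is a generator of degree $n-1$ on $2n-1$ factors with amplitude at most $2\alpha(F)$.*

*Proof.* Fix $i\in B$ and put
$$h(x)=x_i\bigl\{F(x)-F(x^{(i)})\bigr\}=2\sum_{s\ni i}\hat F(s)\chi_{s\setminus\{i\}}(x).$$
Exactly one of $F(x)$ and $F(x^{(i)})$ is nonzero, so $h=\pm1$. The expansion gives the degree and the amplitude. □

**Lemma 3.** *For $2\le n\le6$, there is a half generator of degree $n$ with amplitude at most $2^{1-n}$.*

*Proof.* We first divide the even subsets of an $n$-set into pairs $\{P,Q\}$, one of which is called exceptional. For the other pairs, the symmetric differences $P\triangle Q$ must have size two and be distinct. Pairings with prescribed differences are studied in [1], but the following explicit ones suffice.

- For $n=2$, the only pair is exceptional.
- For $n=3$, take $\{\emptyset,12\}$ and the exceptional pair $\{13,23\}$.
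- For $n=4$, take $\{\emptyset,12\}$, $\{13,14\}$, $\{23,34\}$ and the exceptional pair $\{24,1234\}$.
- For $n=5$, use the integers modulo 5. Take the five translates of $\{14,1234\}$, the pairs $\{01,12\}$ and $\{23,34\}$, and the exceptional pair $\{\emptyset,04\}$. The differences are the five translates of $23$, together with $02$ and $24$.
- For $n=6$, divide the edges of the complete graph on six points into five perfect matchings. For each matching $\{e_1,e_2,e_3\}$, take $\{e_1,e_1\cup e_2\}$, $\{e_2,e_2\cup e_3\}$ and $\{e_3,e_3\cup e_1\}$. Each edge occurs once as a member, once as the complement of a member, and once as a difference. The empty set and the whole set form the exceptional pair.

Name the $2n$ factors $y_j,z_j$, where $j$ ranges over the $n$-set. For a level combination $x$, put $P(x)=\{j:y_jz_j=-1\}$. Then $\chi_B(x)=1$ exactly when $|P(x)|$ is even. Let $\epsilon_j(P)=-1$ for $j\in P$, and $\epsilon_j(P)=1$ otherwise.

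To a nonexceptional pair with $P\triangle Q=\{a,b\}$, assign the function
$$\frac{y_az_a+\epsilon_a(P)\epsilon_b(P)\,y_bz_b}{2}\prod_{j\ne a,b}\frac{y_j+\epsilon_j(P)z_j}{2}.$$
To the exceptional pair, assign
$$\prod_j\frac{y_j+\epsilon_j(P)z_j}{2}+\prod_j\frac{y_j+\epsilon_j(Q)z_j}{2}.$$
In both cases the function is $\pm1$ when $P(x)\in\{P,Q\}$ and is 0 otherwise. Its spectrum consists of $n$-sets, and its amplitude is at most $2^{1-n}$. The sum $F$ of these functions is therefore a half generator.

For a set $s$ in one of the spectra, consider the indices $j$ with $|s\cap\{y_j,z_j\}|\ne1$. They form the set $P\triangle Q$ for a nonexceptional pair, and the empty set for the exceptional pair. Hence the spectra are disjoint, and $\alpha(F)\le2^{1-n}$. □

Now let $g$ and $h$ be generators of degree $k-1$ on the same $n$ factors, and let $y,z$ be two new factors. Following [18], define their *merge* by
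$$M(g,h)=\frac{y+z}{2}\,g+\frac{y-z}{2}\,h.$$
At every point exactly one of the two terms is nonzero, so $M=M(g,h)$ is a generator of degree $k$ on $n+2$ factors. Its coefficients are
$$\hat M(t\cup\{y\})=\frac{\hat g(t)+\hat h(t)}2,\qquad \hat M(t\cup\{z\})=\frac{\hat g(t)-\hat h(t)}2,\tag{4}$$
where $t$ is a $(k-1)$-set of old factors. All other coefficients vanish.

Let $a(n,k)$ be the largest number of flat generators of degree $k$ on $n$ factors with pairwise disjoint spectra. Clearly $a(n,1)=n$, and $a(n,k)$ is nondecreasing in $n$.

**Lemma 4.** *We have $a(8,3)\ge2$ and, for $k\ge2$,*
$$a(n+2,k)\ge a(n,k)+\lfloor a(n,k-1)/2\rfloor.\tag{5}$$

*Proof.* Let $X=\{x_1,\ldots,x_4\}$ and $Y=\{y_{\epsilon,\eta}:\epsilon,\eta=\pm1\}$ be disjoint sets of four factors. Consider
$$\tfrac14\sum_{\epsilon,\eta=\pm1}(x_1+\epsilon x_2)(x_3+\eta x_4)\,y_{\epsilon,\eta}.$$
Exactly one term is nonzero at each point, so this is a flat generator of degree 3. Each set in its spectrum has two elements in $X$ and one in $Y$. Exchanging the roles of $X$ and $Y$ gives a second flat generator with a disjoint spectrum.

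For (5), take $a(n,k-1)$ flat generators of degree $k-1$ with disjoint spectra, and merge them in disjoint pairs, always with the same $y,z$. By (4), the results are flat and have disjoint spectra. Every set in these spectra contains $y$ or $z$. We may therefore add $a(n,k)$ flat generators of degree $k$ that involve only the old factors. □

### 4.2. Proofs of theorems

**Proof of Theorem 1.** By Lemma 1(a), $\ell\le r$. If $\ell<r$, then $R(D)<r\le r+1-2^{2-d}$. If $\ell=r$, then every shortest word has aliasing index at least $2^{2-d}$, by Lemma 1(b). □

**Proof of Theorem 2.** Since $h_ih_i'=\chi_{B_i}$, we have $w_1w_2w_3=1$. The indicator function of $D$ is therefore
$$f=\tfrac14(1+w_1+w_2+w_3).$$
Each $w_i$ is a product of three generators on disjoint blocks. Hence every set in its spectrum has profile $\pi_i$, and $\alpha(w_i)=\prod_{j\ne i}\alpha(h_j)$.

The profiles are nonzero, so $\mathrm Ef=1/4$ and $D$ has $2^{m-2}$ runs. They are distinct, so the three spectra are disjoint, and $c_s=\hat w_i(s)$ when $s$ has profile $\pi_i$. Finally, $\sum_s\hat w_i(s)^2=\mathrm Ew_i^2=1$. □

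**Proof of Theorem 3.** (a) For $k\le5$, Lemmas 2 and 3 with $n=k+1$ give a flat generator on $2k+1$ factors.

Next let $g$ and $h$ be generators of degrees $k$ and $l$ on disjoint sets $B$ and $C$, with $|B|=2k+1$ and $|C|=2l+1$. Then
$$F=\tfrac12(gh'+g'h)=\tfrac12\,gh\,(\chi_B+\chi_C)$$
is a half generator of degree $k+l+1$. The sets in the spectrum of $gh'$ meet $B$ in $k$ elements, and those of $g'h$ meet it in $k+1$ elements. Hence $\alpha(F)=\alpha(g)\alpha(h)/2$. Lemma 2 now gives a generator of degree $k+l$ on $2(k+l)+1$ factors with amplitude at most $\alpha(g)\alpha(h)$.

Write a general $k$ as a sum of $\lceil k/5\rceil$ integers between 1 and 5, and apply this step repeatedly. The resulting amplitude is at most $2^{\lceil k/5\rceil-k}=2^{-\lfloor4k/5\rfloor}$.

(b) Table 2 lists lower bounds on $a(n,k)$. The starred entries come from part (a) and Lemma 4. The others follow from (5), monotonicity and $a(n,1)=n$.

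**Table 2.** *Lower bounds on $a(n,k)$*

| $k\backslash n$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 2 | 1 | 1 | 3 | 3 | 6 | 6 | 10 | 10 | | | | | | |
| 3 | | | | 1\* | 2\* | 2 | 5 | 5 | 10 | 10 | | | | |
| 4 | | | | | | 1\* | 1 | 2 | 3 | 4 | 8 | 9 | | |
| 5 | | | | | | | | 1\* | 1 | 2 | 2 | 4 | 6 | 8 |

The table and $a(1,1)=1$ show that $a(3k-2,k)\ge1$ for $k\le4$. For $k\ge5$, put $b_i=a(3k+i,k)$. We claim that
$$(b_{-2},b_{-1},b_0,b_1,b_2)\ge(1,2,4,6,8)$$
componentwise. For $k=5$ this is read from the last row of the table.

Assume the claim for $k$, and put $b_i'=a(3k+3+i,k+1)$. By (5),
$$b_i'\ge b_{i-2}'+\lfloor b_{i+1}/2\rfloor.$$
Since $b_3\ge b_2\ge8$, we obtain in turn
$$b_{-2}'\ge1,\quad b_{-1}'\ge2,\quad b_0'\ge1+3,\quad b_1'\ge2+4,\quad b_2'\ge4+4.$$
This proves the claim, and its first component is (b).

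(c) Fix $k$ and put $\theta=k^{-3/4}$. We construct generators $g_j$ of degree $j$ on $2j$ factors for $0\le j\le k$, starting from $g_0=1$. Put $X_j(s)=2^j\hat g_j(s)$, and let $u_j>0$ be the average of $\cosh\{\theta X_j(s)\}-1$ over all $j$-sets $s$. Since $\theta\le1$, we have $u_0=\cosh\theta-1\le\frac35k^{-3/2}$.

Given $g_{j-1}$ and a permutation $\sigma$ of its factors, let $g_j$ be the merge of $g_{j-1}$ with the permuted copy whose coefficient at $t$ is $\hat g_{j-1}(\sigma t)$. By (4), the values of $X_j$ at $t\cup\{y\}$ and $t\cup\{z\}$ are
$$X_{j-1}(t)\pm X_{j-1}(\sigma t).$$
Sets of this form make up the fraction $\lambda_j=j/(2j-1)$ of all $j$-sets, and $X_j$ vanishes on the rest.

Now $\cosh(v+w)+\cosh(v-w)=2\cosh v\cosh w$. Moreover, for fixed $t$ and uniformly random $\sigma$, the set $\sigma t$ is uniform among the $(j-1)$-sets. The mean of $u_j$ over $\sigma$ is thus $\lambda_j\{(1+u_{j-1})^2-1\}$. We choose $\sigma$ so that
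$$u_j\le2\lambda_ju_{j-1}(1+u_{j-1}/2).$$

Let $\mu_j=4^j/\binom{2j}{j}$. Then $\mu_0=1$, and for $j\ge1$ we have $\mu_j=2\lambda_j\mu_{j-1}$ and $\mu_j\le2\sqrt j$. It follows that
$$\frac{\mu_j}{u_j}\ge\frac{\mu_{j-1}}{u_{j-1}(1+u_{j-1}/2)}\ge\frac{\mu_{j-1}}{u_{j-1}}-\frac{\mu_{j-1}}2.$$
Also,
$$\sum_{j<k}\mu_j\le1+2\int_1^k\sqrt v\,dv\le\tfrac43k^{3/2}.$$
Summing over $j$ gives $\mu_k/u_k\ge\frac53k^{3/2}-\frac23k^{3/2}=k^{3/2}$, so $u_k\le2$. Consequently, every $k$-set $s$ satisfies
$$\tfrac12e^{\theta|X_k(s)|}\le\binom{2k}{k}(1+u_k)\le\tfrac32\,4^k.$$
Hence $|X_k(s)|\le k^{3/4}(k\ln4+\ln3)\le3k^{7/4}$, as required. □

**Proof of Theorem 4.** Put $k=\lceil d/2\rceil$ and $l=\lfloor d/2\rfloor$. Take blocks of sizes
$$m_1=0,\qquad m_2=d-1+k,\qquad m_3=d-1+l.$$
Since $d\ge2k-1$ and $d\ge2l$, we have $m_2\ge3k-2$ and $m_3\ge3l-2$. By Theorem 3(b), we can choose $h_2'$ flat of degree $k$ and $h_3$ flat of degree $l$. Then $k_2=d-1$ and $k_3=l$, and the profiles are
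$$(0,\,d-1,\,d-1),\qquad(0,\,d-1+k,\,l),\qquad(0,\,k,\,d-1+l).$$
They are nonzero and distinct, with sums $2d-2$, $2d-1$ and $2d-1$.

By Theorem 2, the wordlength pattern is (1), so the design has minimum aberration. Its shortest words have aliasing index at most $2^{1-k}2^{1-l}=2^{2-d}$. Theorem 1 shows that this is optimal. □

**Proof of Theorem 5.** Take $(m_1,m_2,m_3)=(d-1,1,2d-1)$ and $h_1=h_2=1$, and let $h_3$ have degree $d-1$. The profiles are
$$(d-1,\,0,\,d),\qquad(d-1,\,1,\,d-1),\qquad(0,\,1,\,2d-1),$$
with sums $2d-1$, $2d-1$ and $2d$. By Theorem 2, the design has pattern (1) and resolution $2d-\alpha(h_3)$.

Choose for $h_3$ the better of the generators in Theorem 3(a) and (c), with $k=d-1$. This gives the upper bound on $\rho$, and Theorem 1 gives the lower bound. For $d\le6$ the two bounds agree, because then $\lfloor4(d-1)/5\rfloor=d-2$. □

**Proof of Theorem 6.** (a) Take three blocks of size $d$, and use on each the same generator $h$ of degree $l$, where $0<l<d$. The profiles are the three cyclic shifts of $(d,l,d-l)$, which are distinct and have sum $2d$. By Theorem 2, the design has pattern (1) and resolution $2d+1-\alpha(h)^2$.

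For $d\ge3$, Theorem 3(a) with $l=k$ gives $\alpha(h)^2\le4^{-\lfloor4k/5\rfloor}$. For $d=2$ this bound is 1, and it holds with $l=1$. Theorem 3(c) with $l=\lfloor d/2\rfloor$ gives
$$\alpha(h)^2\le9(d/2)^{7/2}\,2^{1-d}\le2d^{7/2}\,2^{-d}.$$
The lower bound on $\rho$ is Theorem 1.

(b) The value for $m=6$ follows from (a) and Theorem 1. The value for $m=12$ follows from Example 1 and Theorem 1.

For $m=9$, part (a) gives resolution at least 6. Suppose that $R(D)>6$. By Lemma 1, $D$ has exactly 12 words, all of length 6 and aliasing index $1/2$. Let $T$ be the family of their complements, which are triples of factors.

Fix a factor $i$. By Lemma 1(c) and Parseval's identity, exactly four words $s_1,\ldots,s_4$ omit $i$, and a signed sum of $\chi_{s_1},\ldots,\chi_{s_4}$ is always $\pm2$. The product of the four signed terms is then always $-1$. Hence every factor lies in an even number of these four words, and so in an even number of their complements. Deleting $i$ from the four complements leaves a graph with four edges and all degrees even. This graph is a 4-cycle, which we call the cycle of $i$.

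Let the cycle of a factor $a$ be $b_1b_2b_3b_4$. The cycle of $b_1$ contains the edges $ab_2$ and $ab_4$. Let $a'$ be its fourth vertex. The cycle of $b_2$ then contains $ab_1$, $ab_3$ and $a'b_1$. It has no triangle, so $a'\ne b_3$, and its last edge is $a'b_3$. In the same way, the cycle of $b_4$ contains $a'b_3$.

Thus $T$ contains the eight triples formed by one of $a,a'$ and an edge of $b_1b_2b_3b_4$. Each of these six factors already lies in four of the eight triples. The other four members of $T$ must therefore be triples of the remaining three factors, which is impossible. □

**Proof of Corollary 1.** The lower bound is Theorem 1. The upper bound follows from Theorems 4–6, since $4$ and $6d^{7/4}$ are at most $2d^{7/2}$ for $d\ge2$. □

**Proof of Theorem 7.** Since $(4\pi d)^{1/4}2^{-d}<1$ for $d\ge2$, we may assume that $R(D)>2d-1$. The shortest words then have length $2d-1$, and none of them is complete.

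Form the foldover of $D$, which has the runs $(x,1)$ and $(-x,-1)$ for $x\in D$. It is a quarter-fraction with $3d$ factors. Its words are the words of $D$ of even length, together with the words of odd length extended by the new factor, and the aliasing indexes are unchanged. All of them have length at least $2d$.

Apply Lemma 1(c) to the foldover, with $i$ the new factor, and use Parseval's identity. We find that all words of $D$ have length $2d-1$ or $2d$, and that
$$A_{2d-1}(D)=2,\qquad A_{2d}(D)=1.$$

Let $t$ be a complete word, so that $|t|=2d$, and let $s$ be a word of length $2d-1$. Since $\chi_t$ is constant on $D$, the set $s\triangle t$ is also a word. Its length is odd and hence equals $2d-1$. Therefore $|s\cap t|=d$, and $s$ contains all $d-1$ factors outside $t$.

It follows that there are at most $\binom{2d}{d}\le4^d/\sqrt{\pi d}$ words of length $2d-1$. Their squared indexes sum to 2, so one of them has index at least $(4\pi d)^{1/4}2^{-d}$. This exceeds $2^{2-d}$ when $d\ge21$. □

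**Proof of Theorem 8.** For $5\le m\le8$, the value (2) equals the bound of Theorem 1. For $m=9$ it equals $R^*(9)$, by Theorem 6(b).

Now let $m\ge10$, so that $d\ge4$. If $m=3d-2$, compare Theorem 4 with (2), using $d-2>\lfloor(d-1)/2\rfloor$. If $m=3d-1$, use Theorem 5 and the inequality
$$\lfloor4k/5\rfloor\ge(4k-4)/5>k/2,\qquad k=d-1\ge3.$$
If $m=3d$, then Theorem 6(b) for $d=4$, and Theorem 6(a) for $d\ge5$, give resolution at least $r+3/4>R_Q(m)$. All the designs used have minimum aberration. □
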